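\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb Z}
\def\D{\mathcal D}
\let\le\leqslant
\let\ge\geqslant
\let\pre\preccurlyeq
\def\infs{\inf\nolimits_s}
\def\sups{\sup\nolimits_s}
\def\St{{\operatorname{St}}}
\def\INF{t_{\inf}}

\begin{document}

\title[A short proof for periodically geodesic powers]
{A pigeonhole argument gives periodically geodesic\\ powers in Garside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of E.-K.~Lee and S.-J.~Lee:
in a Garside group with Garside element $\Delta$, each element has a power,
with exponent at most $\|\Delta\|^2$, whose super summit set consists of
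periodically geodesic elements.
The proof applies the pigeonhole principle to one explicit chain of meets.
It uses neither normal forms nor translation numbers.
The rationality of translation numbers and the computability of stable
super summit sets are recovered as consequences.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite generating set of a group, and write $|g|_X$ for the
length of a shortest word in $X\cup X^{-1}$ that represents $g$.
One calls $g$ \emph{periodically geodesic} if $|g^k|_X=|k|\cdot|g|_X$ for
every $k\in\Z$. The word length of such an element equals its
\emph{translation number} $t_X(g)=\lim_{k\to\infty}|g^k|_X/k$.

Swenson~\cite{Swe95} proved that each element of a word hyperbolic group has a
bounded power which is conjugate to a periodically geodesic element.
This confirmed Gromov's assertion that the translation numbers of such a group
are rational with bounded denominators.
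Lee and Lee~\cite{LL07,LL08b} obtained both results for Garside groups,
a class which contains the braid groups and the Artin groups of finite type.

We recall the notation; the definitions are in \S\ref{sec:garside}.
A Garside group carries a left-invariant lattice order $\pre$ and a
distinguished element $\Delta$. The interval $\D$ between $1$ and $\Delta$ is a
finite generating set, and $N=\|\Delta\|$ bounds the length of its chains.
The integers $\inf(g)$ and $\sup(g)$ are the exponents of the nearest powers of
$\Delta$ below and above $g$. Over the conjugacy class of $g$, the largest
value of $\inf$ is denoted by $\infs(g)$ and the smallest value of $\sup$ by
$\sups(g)$. The conjugates that attain both values form the super summit set
$[g]^S$. The purpose of this note is to give a simpler proof of the main
theorem of~\cite{LL08b}.

\medskip\noindent
\textbf{Theorem A} (Theorem~\ref{thm:main}).\ \
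For each element $g$ of a Garside group there is an exponent $n$ with
$1\le n\le N^2$ such that $|h^k|_\D=|k|\cdot|h|_\D$ for all $h\in[g^n]^S$ and
all $k\in\Z$.
\medskip

The original proof studies the limit $\INF(g)=\lim_{n\to\infty}\inf(g^n)/n$,
and rests on four results:
\begin{itemize}
\item the inequality $\infs(g^n)<n(\infs(g)+1)$, proved in~\cite{Lee07} by
cycling in a Garside structure on $\Z\ltimes G^n$;
\item the nonemptiness of stable super summit sets~\cite{BGG07,LL08a};
\item the rationality of $\INF(g)$, with denominator at most $N$~\cite{LL07};
\item the inequality $\INF(g)<\infs(g)+1$, proved in~\cite{LL08b} with
Schur's theorem on partitions of the integers.
\end{itemize}
None of these is used here. In particular, although a proof that avoids
rationality was expected in~\cite{LL08b} to be very difficult, for us
rationality is a consequence, as it was for Swenson.

Our approach is as follows. We show in Theorem~\ref{thm:split} that for every
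$n>N$,
$$
\infs(g^n)\le\infs(g^m)+\infs(g^{n-m})\qquad\mbox{for some $1\le m\le N$.}
$$
Hence the ratio $\infs(g^n)/n$ attains its maximum at some $n\le N$, and
Theorem~A follows quickly. To prove the inequality, we give $g$ the weight
$\infs(g^n)$ and $\Delta$ the weight $n$, and we take the meet $x_k$ of all
products $g^ix\Delta^j$ ($i\ge0$) of weight at least $k$, for a suitable fixed
$x$. These meets form a chain which is invariant under right multiplication by
$\Delta$. So they occupy at most $N$ cosets of $\langle\Delta\rangle$, and a
repeated coset provides $m$.

The ingredients have precedents.
Taking a meet or join along an orbit is the idea behind the short proof that
Garside groups are torsion-free~\cite{Deh04}.
Chains invariant under $\Delta$ underlie the work of Bestvina~\cite{Bes99} on
periodic elements and the divided categories of Bessis~\cite{Bes06};
Lemma~\ref{lem:chain} is an analogue, for an inequality
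$\Delta^r\pre g^n$, of what they do for an equality $\Delta^r=g^n$.
Bounding an exponent by the length of a chain in $\D$ is a step
in~\cite{LL07}.
Cutting a long cycle at a repeated vertex is familiar from optimal cycle means
in graphs~\cite{Kar78}. It also appears in the work of Haettel and
Osajda~\cite{HO21} on rational translation lengths in Helly graphs; see
also~\cite{Hae23}. That work applies to Garside groups, but it concerns a
different word metric and relies on the cell structure of injective hulls.
As far as we know, the argument of \S\ref{sec:powers} is new.

\medskip
The same inequality also gives the second result of~\cite{LL08b}. It concerns
the \emph{stable super summit set} $[g]^\St$, which consists of the conjugates
$h$ of $g$ with $h^n\in[g^n]^S$ for every $n\ge1$.

\medskip\noindent
\textbf{Theorem B} (Theorem~\ref{thm:stable}).\ \
Stable super summit sets in a Garside group are computable.
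\medskip

The proof of Theorem~A is complete at the end of \S\ref{sec:geodesic}.
Theorem~B and the rationality of translation numbers are derived in
\S\ref{sec:conseq}.

\section{Garside groups}\label{sec:garside}

This section fixes notation and lists the elementary facts that we need.
General references are~\cite{DP99,Deh02}.

\subsection{Garside monoids and groups}

An \emph{atom} of a monoid is an element other than $1$ which is not a product
of two elements other than $1$.

\begin{definition}
A \emph{Garside monoid} is a finitely generated cancellative monoid $G^+$
with the following properties.
\begin{enumerate}
\item[(i)] Each $a\in G^+$ is a product of atoms, and the number of factors in
such a product has a finite maximum $\|a\|$.
\item[(ii)] Left divisibility and right divisibility are lattice orders on
$G^+$.
\item[(iii)] There is a \emph{Garside element} $\Delta$: its left divisors and
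its right divisors form the same set $\D$, and $\D$ generates $G^+$.
\end{enumerate}
The group of fractions $G$ of $G^+$ is a \emph{Garside group}, and the members
of $\D$ are its \emph{simple elements}.
\end{definition}

Throughout, $G$ is a nontrivial Garside group and $N=\|\Delta\|$.
For $x,y\in G$ we write $x\pre y$ if $x^{-1}y\in G^+$.
Thus $x^{-1}y$ is simple exactly when $x\pre y\pre x\Delta$.
The following facts are standard.
\begin{enumerate}
\item[(G1)] $(G,\pre)$ is a lattice; we denote its meet by $\wedge$.
For $g\in G$ and $j\in\Z$, the map $x\mapsto gx\Delta^j$ is an automorphism of
this lattice.
\item[(G2)] Each element of $G$ lies between two powers of $\Delta$.
\item[(G3)] In a chain $x_0\pre x_1\pre\cdots\pre x_n=x_0\Delta$, at most $N$
of the inequalities are strict.
\end{enumerate}
The second part of (G1) expresses that $\Delta$ normalizes $G^+$.
For (G3), note that $\Delta$ is the product of the elements
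$x_{k-1}^{-1}x_k\in G^+$, and each nontrivial factor contributes an atom.

\subsection{Basic properties of $\inf$ and $\sup$}

Let $\inf(g)$ be the largest $p\in\Z$ with $\Delta^p\pre g$, and let $\sup(g)$
be the smallest $p\in\Z$ with $g\pre\Delta^p$. It is immediate from (G1) that
\begin{equation}\label{eq:basic}
\inf(gh)\ge\inf(g)+\inf(h),\qquad
\sup(gh)\le\sup(g)+\sup(h),\qquad
\sup(g)=-\inf(g^{-1}).
\end{equation}
With $[g]$ denoting the conjugacy class of $g$, put
\begin{gather*}
\infs(g)=\max_{h\in[g]}\inf(h),\qquad
\sups(g)=\min_{h\in[g]}\sup(h)=-\infs(g^{-1}),\\
[g]^S=\{h\in[g]:\inf(h)=\infs(g),\ \sup(h)=\sups(g)\}.
\end{gather*}
These extrema exist: if $h=x^{-1}gx$, then \eqref{eq:basic} gives
$k\inf(h)\le\sup(h^k)\le k\sup(g)+\sup(x)+\sup(x^{-1})$ for all $k\ge1$, so
$\inf(h)\le\sup(g)$.
Since $\Delta^p\pre x^{-1}gx$ means $x\Delta^p\pre gx$, we have
\begin{equation}\label{eq:infs}
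\infs(g)\ge p\quad\Longleftrightarrow\quad
x\Delta^p\pre gx\ \mbox{ for some $x\in G$.}
\end{equation}

The super summit set $[g]^S$ is finite and nonempty, and it can be computed
from $g$~\cite{EM94,Pic01}. This classical result is used only in the proof of
Theorem~B.

\section{Summit infimum of powers}\label{sec:powers}

We begin by constructing the chain described in the introduction.

\begin{lemma}\label{lem:chain}
Let $g\in G$, $n\ge1$ and $r=\infs(g^n)$.
There are elements $x_k\in G$, $k\in\Z$, such that for all $k$
$$
\mbox{\rm(i)}\ \ x_k\pre x_{k+1},\qquad\quad
\mbox{\rm(ii)}\ \ x_{k+n}=x_k\Delta,\qquad\quad
\mbox{\rm(iii)}\ \ x_{k+r}\pre gx_k.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:infs}, choose $x$ with $x\Delta^r\pre g^nx$, and let
$$
S_k=\{g^ix\Delta^j: i,j\in\Z,\ i\ge0,\ ir+jn\ge k\}.
$$
We have $g^{i-n}x\Delta^{j+r}\pre g^ix\Delta^j$, and replacing $(i,j)$ by
$(i-n,j+r)$ does not change $ir+jn$.
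So every element of $S_k$ lies above an element of $S_k$ with $0\le i<n$, and
then above the one with the same $i$ and the least admissible $j$.
Therefore $S_k$ has a greatest lower bound, namely
$$
x_k=\bigwedge_{i=0}^{n-1}g^ix\Delta^{\lceil(k-ir)/n\rceil}.
$$
By (G1), the three assertions follow from $S_k\supseteq S_{k+1}$,
$S_{k+n}=S_k\Delta$ and $S_{k+r}\supseteq gS_k$, respectively.
\end{proof}

\begin{theorem}\label{thm:split}
Let $g\in G$ and $n>N$. For some $m$ with $1\le m\le N$,
$$
\infs(g^n)\le\infs(g^m)+\infs(g^{n-m}).
$$
\end{theorem}

\begin{proof}
Take $r$ and $x_k$ as in Lemma~\ref{lem:chain}.
By (G3), the chain $x_0\pre\cdots\pre x_n=x_0\Delta$ has at most $N+1$ distinct
members. Its two ends lie in the same left coset of $\langle\Delta\rangle$, so
it meets at most $N$ such cosets. By (ii), these cosets contain every $x_k$.

Hence two of the $N+1$ terms $x_0,x_r,x_{2r},\ldots,x_{Nr}$ lie in the same
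coset. Call them $y=x_{ir}$ and $z=x_{(i+m)r}$, where $1\le m\le N$, and write
$z=y\Delta^p$. Applying (iii) $m$ times and $n-m$ times, and using (ii), we get
$$
y\Delta^p=z\pre g^my
\qquad\mbox{and}\qquad
z\Delta^{r-p}=y\Delta^r=x_{(i+n)r}\pre g^{n-m}z.
$$
By \eqref{eq:infs}, $\infs(g^m)\ge p$ and $\infs(g^{n-m})\ge r-p$.
Adding the two inequalities proves the theorem.
\end{proof}

Define
$$
\rho(g)=\max\{\infs(g^m)/m: 1\le m\le N\}.
$$

\begin{corollary}\label{cor:straight}
Let $g\in G$, and choose $1\le q\le N$ with $\infs(g^q)=q\rho(g)$.
\begin{enumerate}
\item[(i)] $\infs(g^n)\le n\rho(g)$ for all $n\ge1$.
\item[(ii)] If $n$ is a positive multiple of $q$ and $h\in[g^n]$ satisfies
$\inf(h)=\infs(g^n)$, then $\inf(h^k)=k\inf(h)$ for all $k\ge1$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i)\ \ For $n\le N$ this is the definition of $\rho(g)$.
For $n>N$ it follows from Theorem~\ref{thm:split} by induction.

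(ii)\ \ Take $u\in[g^q]$ with $\inf(u)=q\rho(g)$.
Since $u^{n/q}\in[g^n]$, we have $\inf(h)\ge\inf(u^{n/q})\ge n\rho(g)$
by~\eqref{eq:basic}. Together with (i), this gives
$$
k\inf(h)\le\inf(h^k)\le\infs(g^{kn})\le kn\rho(g)\le k\inf(h).\qedhere
$$
\end{proof}

The hypothesis $n>N$ in Theorem~\ref{thm:split} cannot be weakened.

\begin{example}
Let $G=\langle a\rangle$ be infinite cyclic, with $\Delta=a^N$ and $N\ge2$.
Then $\infs(a^N)=1$, whereas $\infs(a^m)+\infs(a^{N-m})=0$ for $0<m<N$.
\end{example}

\section{Periodically geodesic elements}\label{sec:geodesic}

It remains to pass from $\inf$ and $\sup$ to word length.
The formula below is well known~\cite{Cha95}; we include a proof for
completeness.

\begin{lemma}\label{lem:length}
For every $g\in G$, $|g|_\D=\max\{\sup(g),0\}+\max\{-\inf(g),0\}$.
\end{lemma}

\begin{proof}
Call the two summands $a$ and $b$.
By \eqref{eq:basic}, a word for $g$ has at least $a$ letters from $\D$ and at
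least $b$ letters from $\D^{-1}$. So $|g|_\D\ge a+b$.

For any $u,v\in G$, the elements $z_i=u\wedge v\Delta^i$ satisfy
$z_i\pre z_{i+1}\pre z_i\Delta$, so each $z_i^{-1}z_{i+1}$ is simple.
Thus $g\wedge\Delta^i$ ($0\le i\le a$) is a path of length at most $a$ from
$1\wedge g$ to $g$ in the Cayley graph, and $1\wedge g\Delta^i$ ($0\le i\le b$)
is a path of length at most $b$ from $1\wedge g$ to $1$.
So $|g|_\D\le a+b$.
\end{proof}

We can now prove Theorem~A.

\begin{theorem}\label{thm:main}
For each $g\in G$ there is an exponent $n$ with $1\le n\le N^2$ such that
$|h^k|_\D=|k|\cdot|h|_\D$ for all $h\in[g^n]^S$ and all $k\in\Z$.
\end{theorem}

\begin{proof}
Let $q,q'\le N$ be chosen as in Corollary~\ref{cor:straight} for $g$ and
$g^{-1}$, respectively, and put $n=qq'$.
If $h\in[g^n]^S$, then $\inf(h)=\infs(g^n)$ and $\inf(h^{-1})=\infs(g^{-n})$.
Corollary~\ref{cor:straight}~(ii), applied to $h$ and to $h^{-1}$, gives
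$$
\inf(h^k)=k\inf(h)\quad\mbox{and}\quad\sup(h^k)=k\sup(h)
\qquad\mbox{for all $k\ge1$.}
$$
By Lemma~\ref{lem:length}, $|h^k|_\D=k|h|_\D$ for all $k\ge1$.
The case $k=0$ is trivial, and $|h^{-k}|_\D=|h^k|_\D$.
\end{proof}

We remark that the proof has used only (G1)--(G3).
Unlike the argument with Schur's theorem, it does not need $\D$ to be finite.

\section{Translation numbers and stable super summit sets}\label{sec:conseq}

We close by deducing from \S\ref{sec:powers} the other principal results
of~\cite{LL07,LL08b}. The first statement contains the rationality of
$\INF(g)$ and the inequality $\infs(g)\le\INF(g)<\infs(g)+1$, on which the
original proof of Theorem~A was built.

\begin{theorem}\label{thm:limit}
For every $g\in G$, the following hold.
\begin{enumerate}
\item[(i)] $\infs(g^n)=\lfloor n\rho(g)\rfloor$ for all $n\ge1$, and
$\INF(g)=\rho(g)$.
\item[(ii)] $t_\D(g)$ is rational, with denominator at most $N^2$.
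\end{enumerate}
\end{theorem}

\begin{proof}
(i)\ \ Write $\rho(g)=p/q$ with $p=\infs(g^q)$, and apply
Lemma~\ref{lem:chain} with $(q,p)$ in place of $(n,r)$. For all $n\ge1$,
$$
x_0\Delta^{\lfloor np/q\rfloor}=x_{q\lfloor np/q\rfloor}\pre x_{np}\pre g^nx_0.
$$
So $h=x_0^{-1}gx_0$ satisfies
$\lfloor n\rho(g)\rfloor\le\inf(h^n)\le\infs(g^n)\le n\rho(g)$, where the last
step is Corollary~\ref{cor:straight}~(i).
Hence $\inf(h^n)=\infs(g^n)=\lfloor n\rho(g)\rfloor$.
By \eqref{eq:basic}, $\inf(g^n)-\inf(h^n)$ is bounded independently of $n$, so
$\inf(g^n)/n$ tends to $\rho(g)$.

(ii)\ \ By (i) and Lemma~\ref{lem:length},
$t_\D(g)=\max\{-\rho(g^{-1}),0\}+\max\{-\rho(g),0\}$.
Each summand has denominator at most $N$.
\end{proof}

\begin{theorem}\label{thm:stable}
For every $g\in G$,
$$
[g]^\St=\{h\in[g]^S:h^n\in[g^n]^S\ \mbox{for $1\le n\le N$}\}.
$$
Consequently, $[g]^\St$ can be computed from $g$ in finite time.
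\end{theorem}

\begin{proof}
Let $h$ belong to the right-hand side. We show by induction that
$\inf(h^n)=\infs(g^n)$ for all $n\ge1$. This holds for $n\le N$.
For $n>N$, take $m$ as in Theorem~\ref{thm:split}. Then
$$
\infs(g^n)\le\infs(g^m)+\infs(g^{n-m})
=\inf(h^m)+\inf(h^{n-m})\le\inf(h^n)\le\infs(g^n).
$$
The same argument for $g^{-1}$ and $h^{-1}$ gives $\sup(h^n)=\sups(g^n)$.
Thus $h\in[g]^\St$, and the reverse inclusion is clear.
To find $[g]^\St$, compute the finite sets $[g]^S,\ldots,[g^N]^S$ and test each
element of the first.
\end{proof}

\begin{thebibliography}{BGG07}

\bibitem[Bes06]{Bes06}
D.~Bessis,
\emph{Garside categories, periodic loops and cyclic sets},
arXiv:math/0610778.

\bibitem[Bes99]{Bes99}
M.~Bestvina,
\emph{Non-positively curved aspects of Artin groups of finite type},
Geom. Topol. \textbf{3} (1999), 269--302.

\bibitem[BGG07]{BGG07}
J.~S.~Birman, V.~Gebhardt and J.~Gonz\'alez-Meneses,
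\emph{Conjugacy in Garside groups I: cyclings, powers and rigidity},
Groups Geom. Dyn. \textbf{1} (2007), 221--279.

\bibitem[Cha95]{Cha95}
R.~Charney,
\emph{Geodesic automation and growth functions for Artin groups of finite type},
Math. Ann. \textbf{301} (1995), 307--324.

\bibitem[Deh02]{Deh02}
P.~Dehornoy,
\emph{Groupes de Garside},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{35} (2002), 267--306.

\bibitem[Deh04]{Deh04}
P.~Dehornoy,
\emph{The group of fractions of a torsion free lcm monoid is torsion free},
J. Algebra \textbf{281} (2004), 303--305.

\bibitem[DP99]{DP99}
P.~Dehornoy and L.~Paris,
\emph{Gaussian groups and Garside groups, two generalisations of Artin groups},
Proc. London Math. Soc. (3) \textbf{79} (1999), 569--604.

\bibitem[EM94]{EM94}
E.~A.~Elrifai and H.~R.~Morton,
\emph{Algorithms for positive braids},
Quart. J. Math. Oxford Ser. (2) \textbf{45} (1994), 479--497.

\bibitem[Hae23]{Hae23}
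T.~Haettel,
\emph{Automorphisms and subdivisions of Helly graphs},
arXiv:2307.00401.

\bibitem[HO21]{HO21}
T.~Haettel and D.~Osajda,
\emph{Locally elliptic actions, torsion groups, and nonpositively curved spaces},
arXiv:2110.12431.

\bibitem[Kar78]{Kar78}
R.~M.~Karp,
\emph{A characterization of the minimum cycle mean in a digraph},
Discrete Math. \textbf{23} (1978), 309--311.

\bibitem[Lee07]{Lee07}
S.-J.~Lee,
\emph{Garside groups are strongly translation discrete},
J. Algebra \textbf{309} (2007), 594--609.

\bibitem[LL07]{LL07}
E.-K.~Lee and S.-J.~Lee,
\emph{Translation numbers in a Garside group are rational with uniformly
bounded denominators},
J. Pure Appl. Algebra \textbf{211} (2007), 732--743.

\bibitem[LL08a]{LL08a}
E.-K.~Lee and S.-J.~Lee,
\emph{Abelian subgroups of Garside groups},
Comm. Algebra \textbf{36} (2008), 1121--1139.

\bibitem[LL08b]{LL08b}
E.-K.~Lee and S.-J.~Lee,
\emph{Some power of an element in a Garside group is conjugate to a
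periodically geodesic element},
Bull. Lond. Math. Soc. \textbf{40} (2008), 593--603; arXiv:math/0604144.

\bibitem[Pic01]{Pic01}
M.~Picantin,
\emph{The conjugacy problem in small Gaussian groups},
Comm. Algebra \textbf{29} (2001), 1021--1039.

\bibitem[Swe95]{Swe95}
E.~L.~Swenson,
\emph{Hyperbolic elements in negatively curved groups},
Geom. Dedicata \textbf{55} (1995), 199--210.

\end{thebibliography}

\end{document}
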